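\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\newtheorem{conjecture}[theorem]{\indent\sc Conjecture}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\EEE}{{\mathcal E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\too}{\longrightarrow}
\newcommand{\Dsg}{D_{\mathrm{sg}}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
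\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[Singularity categories of cyclic quotients]{Singularity categories and Gorenstein cyclic quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14B05; Secondary 13C14, 14E16, 18G80}
\keywords{Singularity category; cyclic quotient singularity; McKay quiver; cluster tilting module}

\begin{abstract}
We prove that an isolated Gorenstein cyclic quotient singularity of any dimension $d\ge 3$ is determined, among all toric singularities, by its dg singularity category. As a consequence this category is a complete invariant of isolated Gorenstein quotient singularities in each odd prime dimension. The weights of the singularity are read off from a determinant attached to the McKay quiver with the trivial vertex removed.
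\end{abstract}

\maketitle

\section{Introduction}

In~\cite{Buchweitz} Buchweitz studied the quotient $\Dsg(R)$ of the bounded derived category of a ring $R$ by the perfect complexes. It is now called the singularity category, after Orlov~\cite{Orlov}. It vanishes for regular rings, and a basic problem is to decide how much of a singularity it remembers. Kn\"orrer~\cite{Knorrer} showed that the hypersurfaces $f=0$ and $f+uv=0$ have equivalent singularity categories. In the opposite direction, Hua and Keller~\cite[Theorem~5.9]{HuaKeller} proved that an isolated complex hypersurface singularity is determined by its dimension together with the dg enhancement of $\Dsg(R)$; see~\cite{Booth:lectures} for a survey. Kalck~\cite{Kalck:MF} then proved that Kn\"orrer's construction accounts for every dg equivalence in which one ring is an isolated Gorenstein singularity and the other has a different dimension. These results leave open the case of Gorenstein singularities of equal dimension which are not hypersurfaces.

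Quotient singularities are a natural class in which to study this case. Outside the Gorenstein setting they give unexpected equivalences. For instance, the singularities $\frac12(1,1,1)$ and $\frac14(1,1)$ have triangle equivalent singularity categories~\cite{Kalck:new}, cf.~\cite{KalckPavic}. For isolated Gorenstein cyclic quotients the category was described as a cluster category by Keller and Reiten~\cite{KellerReiten}, Keller, Murfet and Van den Bergh~\cite{KMV}, Amiot, Iyama and Reiten~\cite{AIR}, and de Thanhoffer de V\"olcsey and Van den Bergh~\cite{TV}. The Grothendieck group recovers the order of the group, cf.~\cite{PavicShinder}. The descriptions above, however, depend on the choice of a cluster tilting object, and the category may have infinitely many of those. It is therefore not clear from them whether the weights can be recovered.

In this paper we show that they can. Let $R$ be the complete local ring of an isolated Gorenstein singularity of type $\frac1r(a_1,\ldots,a_d)$ with $d\ge3$. Our main result (Theorem~\ref{t:main}) says that a toric singularity whose dg singularity category is equivalent to that of $R$ is isomorphic to $R$. There is no restriction on $r$, on $d\geq 3$, or on the dimension of the second singularity, and the equivalence is not assumed to respect any grading. This settles the reconstruction problem within the class of isolated Gorenstein cyclic quotients. We do not settle it for non-Gorenstein quotients, nor do we compare $R$ with arbitrary non-toric singularities. We end the paper with a conjecture on the latter question.

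The idea is to transport the McKay quiver from one singularity to the other, without trying to identify the resulting object. The non-trivial modules of covariants of the first singularity are sent to a rigid module on the second, and a rigid module is equivariant for the torus. Consequently the tori of both singularities act on one finite dimensional algebra, built from the McKay quiver with a vertex removed. A topological argument shows that this algebra has essentially no gradings besides the obvious ones, so the two actions can be matched. Conjugacy of maximal tori was used in a similar way by Rouquier~\cite{Rouquier} to transfer gradings along equivalences of finite dimensional algebras. Once the actions are matched, a determinant, which does not depend on the cluster tilting object, lists the invariant monomials in a cube. These monomials determine the weights.

The plan is the following. Section~\ref{s:notation} fixes the notation. In Section~\ref{s:ct} we attach an algebra $\EEE(N)$ to a cluster tilting module $N$ and check that it is preserved by dg equivalences. Section~\ref{s:mckay} describes the algebra which comes from the McKay quiver. In Section~\ref{s:det} we grade $\EEE(N)$ and compute its determinant for every $N$. Section~\ref{s:gradings} classifies the gradings of the algebra from Section~\ref{s:mckay}, and Section~\ref{s:cube} contains an elementary lemma on lattice points. The main theorem is proved in Section~\ref{s:main}.

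\section{Notation}\label{s:notation}

All algebras, categories and functors are $\CC$-linear, and modules are right modules. Fix $d\ge3$. A \emph{type} is a pair $(r,a)$, where $r\ge2$ and $a=(a_1,\ldots,a_d)$ is a sequence of integers coprime to $r$ whose sum is divisible by $r$. It defines the group
\[G(r,a)=\langle\diag(\ep^{a_1},\ldots,\ep^{a_d})\rangle\subset\SL(d,\CC),\qquad \ep=e^{2\pi i/r},\]
and the lattice $M(r,a)=\{m\in\ZZ^d\; ;\; a\cdot m\equiv0\bmod r\}$. The ring of invariants $A(r,a)\subset\CC[x_1,\ldots,x_d]$ is spanned by the monomials $x^m$ with $m\in M(r,a)\cap\NN^d$. Its completion at the origin is denoted by $R(r,a)$. The rings $R(r,a)$ are exactly the isolated Gorenstein cyclic quotient singularities of dimension $d$. We drop $(r,a)$ from the notation when the type is clear.

Let $e_1,\ldots,e_d$ be the standard basis of $\ZZ^d$. For $I\subset\{1,\ldots,d\}$ put $e_I=\sum_{s\in I}e_s$ and $a_I=\sum_{s\in I}a_s$. The vector $\omega=(1,\ldots,1)$ lies in $M$. Set
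\[\Sigma(r,a)=M(r,a)\cap\{0,\ldots,r-1\}^d,\qquad \Pi(r,a)=\sum_{m\in\Sigma(r,a)}x^m.\]
Any $d-1$ coordinates of a point of $\Sigma$ can be chosen freely, and they determine the remaining one. So $\Sigma$ has $r^{d-1}$ elements. We also have $M=\Sigma+r\ZZ^d$. The map $m\mapsto(r-1)\omega-m$ preserves $\Sigma$, hence
\begin{equation}\label{e:symmetry}
\Pi(x)=x^{(r-1)\omega}\,\Pi(x^{-1}).
\end{equation}

Unless we say otherwise, \emph{graded} means $\ZZ^d$-graded. For a finite dimensional graded vector space $W$ we write $\ch W=\sum_m(\dim W_m)x^m$. This is an element of $\ZZ[x^{\pm1}]=\ZZ[x_1^{\pm1},\ldots,x_d^{\pm1}]$. By $T$ we denote the torus $(\CC^*)^d$, and CM stands for maximal Cohen--Macaulay. We regard $\Dsg(R)$ as a dg category by means of the dg quotient~\cite{Drinfeld}. A \emph{dg equivalence} is a chain of quasi-equivalences.

\section{Cluster tilting modules and the algebra $\EEE(N)$}\label{s:ct}

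We recall some standard facts about a complete local Gorenstein algebra $R$ of dimension $d$ with an isolated singularity. By~\cite{Buchweitz}, the homotopy category of $\Dsg(R)$ is the stable category of CM modules. For CM modules $X,Y$ and $p\ge1$, the space of morphisms $X\to Y[p]$ in it is $\Ext^p_R(X,Y)$. By Auslander--Reiten duality its morphism spaces are finite dimensional and $[d-1]$ is its Serre functor.

In the rest of this section $R=R(r,a)$.

\begin{definition}
Let $N=N_1\oplus\ldots\oplus N_n$ be a sum of pairwise non-isomorphic, indecomposable, non-free CM modules. We call $N$ \emph{cluster tilting} if the following conditions on a CM module $X$ are equivalent:
\begin{enumerate}[i)]
\item $X\in\add(R\oplus N)$,
\item $\Ext^p_R(N,X)=0$ for $1\le p\le d-2$,
\item $\Ext^p_R(X,N)=0$ for $1\le p\le d-2$.
\end{enumerate}
In this case we put $N_0=R$ and $\Lambda(N)=\End_R(R\oplus N)$.
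\end{definition}

Since $d\ge3$, a cluster tilting module satisfies $\Ext^1_R(N,N)=0$.

\begin{theorem}[Iyama]\label{t:iyama}
If $N$ is cluster tilting, then $\Lambda(N)$ is a CM module over $R$ and has global dimension $d$. Moreover, the module $\CC[[x_1,\ldots,x_d]]$ is of the form $R\oplus N$ with $N$ cluster tilting.
\end{theorem}

\begin{proof}
See~\cite[Theorem~5.2.1]{Iyama:correspondence} and~\cite[Theorem~2.5]{Iyama:AR}.
\end{proof}

Let $P_j=\Hom_R(R\oplus N,N_j)$ for $j=0,\ldots,n$. These are the indecomposable projective $\Lambda(N)$-modules. Denote the top of $P_j$ by $S_j$.

\begin{definition}
For a cluster tilting module $N$ set
\[\EEE(N)=\bigoplus_{i,j=1}^{n}\ \bigoplus_{p=0}^{d}\Ext^p_{\Lambda(N)}(S_i,S_j).\]
It is a finite dimensional algebra under the Yoneda product. The summands $\Ext^p(S_i,S_j)$ will be called its \emph{pieces}.
\end{definition}

We stress that the simple module $S_0$ is left out. This is what makes $\EEE(N)$ visible in the singularity category.

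\begin{lemma}\label{l:transport}
Let $R=R(r,a)$ and $R'=R(r',a')$ have dimension $d$, and let $F$ be a dg equivalence from $\Dsg(R)$ to $\Dsg(R')$. Let $N$ be a cluster tilting $R$-module, and let $N'_j$ be the indecomposable CM module representing $F(N_j)$. Then $N'=\bigoplus_j N'_j$ is cluster tilting, and there is an isomorphism of algebras $\EEE(N)\cong\EEE(N')$ which matches the pieces.
\end{lemma}

\begin{proof}
The conditions defining a cluster tilting module can be stated in the stable category, so $N'$ is cluster tilting.

Write $\Lambda=\Lambda(N)$, and let $B$ be the dg endomorphism algebra of $N$ in the dg quotient of $\add(R\oplus N)$ by $\add R$. It is a model for the derived quotient of $\Lambda$ by the idempotent of the summand $R$. Hence restriction $D(B)\to D(\Lambda)$ is fully faithful, and it identifies the simple modules over $H^0(B)=\underline{\End}_R(N)$ with $S_1,\ldots,S_n$; see~\cite{KalckYang,Booth:quotient}. So $\EEE(N)$ is the Yoneda algebra of the simple dg modules over $B$.

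Let $C$ be the dg endomorphism algebra of $N$ in $\Dsg(R)$. It is known that $B\simeq\tau_{\le0}C$, see~\cite{Booth:quotient}, and we recall the reason. Drinfeld's description of morphisms in a dg quotient gives
\begin{align*}
B&\simeq\cone\bigl(N\otimes_R^{\mathbf L}\Hom_R(N,R)\too\Hom_R(N,N)\bigr),\\
C&\simeq\cone\bigl(N\otimes_R^{\mathbf L}\RHom_R(N,R)\too\RHom_R(N,N)\bigr).
\end{align*}
Since $N$ is CM and $R$ is Gorenstein, $\RHom_R(N,R)=\Hom_R(N,R)$. Thus $B$ has no cohomology in positive degrees, while the cone of the natural morphism $B\to C$ has cohomology in positive degrees only.

The equivalence $F$ gives a quasi-isomorphism between $C$ and the corresponding algebra $C'$ of $N'$, compatible with the idempotents in $H^0$. After truncation we obtain $B\simeq B'$, and the lemma follows.
\end{proof}

\section{The McKay quiver}\label{s:mckay}

The McKay quiver of $G(r,a)$ has the vertex set $\ZZ/r\ZZ$ and arrows $i\to i-a_s$ for $s=1,\ldots,d$. For a vertex $i$, let $A_i$ be the span of the monomials $x^m$ with $a\cdot m\equiv i\bmod r$. It is a graded module over $A=A_0$.

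\begin{definition}
The \emph{McKay module} $N(r,a)$ is the sum of the completions of $A_1,\ldots,A_{r-1}$. It is cluster tilting by Theorem~\ref{t:iyama}. We write $\EEE(r,a)$ for the algebra $\EEE(N(r,a))$.
\end{definition}

By a theorem of Auslander, $\Lambda(N(r,a))$ is the skew group algebra of $G$ over $\CC[[x_1,\ldots,x_d]]$. Its simple modules are resolved by Koszul complexes, and their Yoneda algebra is the skew group algebra of $G$ over the exterior algebra, cf.~\cite{TV}. Deleting the vertex $0$ we get the following description. The algebra $\EEE(r,a)$ has a basis
\[\xi_{i,I}\in\Ext^{|I|}(S_i,S_{i-a_I}),\qquad I\subset\{1,\ldots,d\},\quad i\neq0,\quad i-a_I\neq0.\]
Whenever both factors belong to this basis,
\begin{equation}\label{e:product}
\xi_{i-a_I,J}\;\xi_{i,I}=
\begin{cases}
\pm\,\xi_{i,I\cup J}, & \text{if } I\cap J=\emptyset,\\
0, & \text{otherwise}.
\end{cases}
\end{equation}

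\begin{definition}\label{d:euler}
A grading of the algebra $\EEE(N)$ is \emph{admissible} if every piece is a graded subspace. Its \emph{Euler matrix} is the $n\times n$ matrix over $\ZZ[x^{\pm1}]$ with entries
\[E_{ij}=\sum_p(-1)^p\ch\bigl(\Ext^p(S_i,S_j)^*\bigr),\qquad 1\le i,j\le n.\]
\end{definition}

The gradings of the modules $A_i$ induce an admissible grading of $\EEE(r,a)$, in which $\xi_{i,I}$ has degree $-e_I$. We call it \emph{standard} and denote its Euler matrix by $E(r,a)$. Explicitly,
\[E(r,a)_{ij}=\sum_{I\;:\;i-a_I=j}(-1)^{|I|}x^{e_I}.\]

\begin{lemma}\label{l:standard det}
We have $\det E(r,a)=\Pi(r,a)$.
\end{lemma}

\begin{proof}
Let $P$ be the $r\times r$ permutation matrix with $P_{i,i-1}=1$ for $i\in\ZZ/r\ZZ$. Then $E(r,a)$ is obtained from
\[\widehat E=\prod_{s=1}^d(1-x_sP^{a_s})\]
by deleting the row and the column of the vertex $0$. Every $P^{a_s}$ is a cycle of length $r$, so $\det\widehat E=\prod_s(1-x_s^r)$. Over the ring of power series we have $\widehat E^{-1}=\sum_{m\in\NN^d}x^mP^{a\cdot m}$. By Cramer's rule
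\[\det E(r,a)=\det\widehat E\cdot(\widehat E^{-1})_{00}=\prod_{s=1}^d(1-x_s^r)\sum_{m\in M\cap\NN^d}x^m.\]
This equals $\Pi$, because $M\cap\NN^d$ is the disjoint union of the sets $m+r\NN^d$ with $m\in\Sigma$.
\end{proof}

\begin{example}\label{e:third}
For the singularity $\frac13(1,1,1)$ two vertices remain, and
\[E=\begin{pmatrix}1-x_1x_2x_3 & x_1x_2+x_1x_3+x_2x_3\\ -(x_1+x_2+x_3) & 1-x_1x_2x_3\end{pmatrix}.\]
The determinant is $1+x_1x_2x_3+(x_1x_2x_3)^2+\sum_{s\neq t}x_s^2x_t$. Its nine terms are the invariant monomials with all exponents at most $2$.
\end{example}

\section{The determinant of a cluster tilting module}\label{s:det}

In this section $R=R(r,a)$, $A=A(r,a)$, and $N=N_1\oplus\ldots\oplus N_n$ is an arbitrary cluster tilting $R$-module. We extend Lemma~\ref{l:standard det} to $N$. The first task is to find a grading.

\begin{lemma}\label{l:gradable}
Every $N_j$ is the completion of a finitely generated graded $A$-module.
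\end{lemma}

\begin{proof}
Give $A$ the $\ZZ$-grading by total degree. By~\cite[Proposition~6.1]{KMV}, a finitely generated $R$-module without self-extensions is the completion of a finitely generated $\ZZ$-graded $A$-module. Let $L$ be such a module for $N_j$. It is indecomposable and $\Ext^1_A(L,L)=0$. It is enough to lift the action of $T$ on $A$ to a rational action on $L$.

Consider the group $H$ of pairs $(t,\varphi)$, where $t\in T$ and $\varphi\colon L\to L$ is a linear bijection which preserves the $\ZZ$-grading and satisfies $\varphi(lf)=\varphi(l)\,t(f)$ for $l\in L$, $f\in A$. As $L$ is finitely presented, $H$ is a linear algebraic group.

Let $\partial$ be a derivation of $A$ which comes from the Lie algebra of $T$. Twist $L\otimes\CC[\eta]/(\eta^2)$ by the automorphism $1+\eta\partial$. The result is a $\ZZ$-graded self-extension of $L$, so it splits. A splitting is a lift of $\partial$ to the Lie algebra of $H$. Since the characteristic is zero and $T$ is connected, $H\to T$ is surjective.

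It follows that a maximal torus $T_H\subset H$ maps onto $T$. The kernel of $H\to T$ is the group of $\ZZ$-graded automorphisms of $L$. This is the product of the scalars $\CC^*$ and a unipotent group, because $L$ is indecomposable. The scalars are central in $H$, so the kernel of $T_H\to T$ is exactly $\CC^*$. A surjection of tori with connected kernel splits, and a splitting gives the required action.
\end{proof}

Fix such graded modules $N_j^\circ$. Let $N^\circ$ be their sum and put $\Lambda^\circ=\End_A(A\oplus N^\circ)$. This is a graded algebra, finite over $A$, with completion $\Lambda(N)$. We keep the symbols $P_j$ and $S_j$ for its graded projective and simple modules, with $S_j$ placed in degree $0$.

Completion is exact, detects vanishing of finitely generated graded modules, and preserves minimal resolutions. Therefore $\Lambda^\circ$ is CM over $A$, finitely generated graded $\Lambda^\circ$-modules have finite minimal projective resolutions, and $\Ext^p(S_i,S_j)$ can be computed over $\Lambda^\circ$. In this way $\EEE(N)$ acquires an admissible grading. Denote its Euler matrix by $E(N^\circ)$.

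\begin{lemma}\label{l:fitting}
There is $\mu\in\ZZ^d$ such that $\det E(N^\circ)=\pm x^\mu\,\Pi(r,a)$. Moreover, the Grothendieck group of $\Dsg(R)$ is finite.
\end{lemma}

\begin{proof}
We write $\gr$ for the category of finitely generated graded modules. Its Grothendieck group is a module over $\ZZ[x^{\pm1}]$, where $x^m$ raises degrees by $m$. The group $K_0(\gr\Lambda^\circ)$ is free with basis $[P_0],\ldots,[P_n]$. The $p$-th term of the minimal resolution of $S_i$ is $\bigoplus_{j=0}^n \Ext^p(S_i,S_j)^*\otimes P_j$. Hence for $i\ge1$
\[[S_i]\equiv\sum_{j=1}^nE(N^\circ)_{ij}[P_j]\pmod{\ZZ[x^{\pm1}][P_0]}.\]

Let $e\in\Lambda^\circ$ be the idempotent of the summand $A$. The functor $X\mapsto Xe$ sends $P_0$ to $A$. It identifies $\gr A$ with the Serre quotient of $\gr\Lambda^\circ$ by the modules killed by $e$. Those are the modules over $\underline{\End}_A(N^\circ)$, which is finite dimensional since the singularity is isolated. So they have finite filtrations by shifts of $S_1,\ldots,S_n$. By the localization sequence for Grothendieck groups, $E(N^\circ)$ is a presentation matrix of the module
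\[K=K_0(\gr A)\big/\ZZ[x^{\pm1}][A].\]

This module does not depend on $N$. The determinant of any square presentation matrix generates the zeroth Fitting ideal of $K$. Comparing with the McKay module and using Lemma~\ref{l:standard det}, we see that $\det E(N^\circ)$ and $\Pi$ differ by a unit of $\ZZ[x^{\pm1}]$. The units are the elements $\pm x^\mu$.

The same argument over $R$, without gradings, shows that the Grothendieck group of $\Dsg(R)$ is presented by $E(r,a)$ evaluated at $x_1=\ldots=x_d=1$. This integer matrix has determinant $r^{d-1}\neq0$.
\end{proof}

The monomial $x^\mu$ cannot be ignored, as Example~\ref{e:six} will show. We remove it by duality.

\begin{lemma}\label{l:duality}
For $1\le i,j\le n$ we have
\[E(N^\circ)_{ij}(x)=(-1)^dx^\omega\,E(N^\circ)_{ji}(x^{-1}).\]
\end{lemma}

\begin{proof}
Since $A$ is normal and $A\oplus N^\circ$ is reflexive, the trace pairing gives an isomorphism of graded bimodules $\Lambda^\circ\cong\Hom_A(\Lambda^\circ,A)$, cf.~\cite[Proposition~2.4]{IyamaReiten}. As $\Lambda^\circ$ is CM and $A$ is Gorenstein, we get $\Lambda^\circ\cong\RHom_A(\Lambda^\circ,A)$. By adjunction
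\[\RHom_{\Lambda^\circ}(S_i,\Lambda^\circ)\cong\RHom_A(S_i,A).\]
The graded canonical module of $A$ is the ideal $x^\omega A$. So the right hand side is the simple left module $S_i^*$, placed in cohomological degree $d$ and in degree $-\omega$. Now take the derived tensor product with $S_j$. Since $S_i$ is perfect and $\Tor_p(S_j,S_i^*)\cong\Ext^p(S_j,S_i)^*$, we obtain
\[\ch\Ext^{d-p}(S_i,S_j)=x^{-\omega}\ch\bigl(\Ext^p(S_j,S_i)^*\bigr).\]
It remains to replace $x$ by $x^{-1}$ and to sum over $p$ with signs.
\end{proof}

\begin{corollary}\label{c:det}
If $n=r-1$, then $\det E(N^\circ)=\pm\Pi(r,a)$.
\end{corollary}

\begin{proof}
Put $\Delta=\det E(N^\circ)$. Lemma~\ref{l:duality} gives $\Delta(x)=\pm x^{(r-1)\omega}\Delta(x^{-1})$. Substituting $\Delta=\pm x^\mu\Pi$ and using~\eqref{e:symmetry}, we find $x^\mu=\pm x^{-\mu}$. Hence $\mu=0$.
\end{proof}

\section{Gradings of the algebra $\EEE(r,a)$}\label{s:gradings}

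We now show that all admissible gradings of $\EEE(r,a)$ come from the standard one. The point is that removing the vertex $0$ does not create new cocycles.

\begin{lemma}\label{l:cocycle}
Suppose that a rational number $w(i,I)$ is given for each basis element $\xi_{i,I}$ of $\EEE(r,a)$, and that
\begin{equation}\label{e:cocycle}
w(i,I)+w(i-a_I,J)=w(i,I\cup J)
\end{equation}
whenever $I\cap J=\emptyset$ and the vertices $i$, $i-a_I$, $i-a_{I\cup J}$ are all non-zero. Then there are a linear form $u\colon\QQ^d\to\QQ$ and a $\QQ$-valued function $f$ on the non-zero vertices such that
\[w(i,I)=u(e_I)+f(i-a_I)-f(i).\]
\end{lemma}

\begin{proof}
Consider the Freudenthal triangulation of $\RR^d$. Its $p$-simplices have the vertices
\[v,\quad v+e_{I_1},\quad\ldots,\quad v+e_{I_1}+\ldots+e_{I_p},\]
where $v\in\ZZ^d$ and $I_1,\ldots,I_p$ are non-empty and pairwise disjoint. It makes the torus $X=\RR^d/M$ into a $\Delta$-complex. We label the image of $v$ by $-a\cdot v\in\ZZ/r\ZZ$. A simplex of $X$ is then given by its first vertex $i$ and the sequence $(I_1,\ldots,I_p)$.

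Let $Y\subset X$ consist of the simplices with all vertices equal to $0$. Let $Z\subset X$ consist of the simplices with no vertex equal to $0$. In each remaining simplex we can move along straight lines away from the face lying in $Y$. This gives a deformation retraction of $X\setminus Y$ onto $Z$.

Below all coefficients are rational. Condition~\eqref{e:cocycle} gives $w(i,\emptyset)=0$ and says that $w$ is a $1$-cocycle on $Z$. Every class in $H^1(X)=\Hom(M,\QQ)$ is represented by a cocycle $(i,I)\mapsto u(e_I)$ with $u$ linear. So we have to prove that $H^1(X)\to H^1(Z)$ is onto. Consider the exact sequence
\[H^1(X)\too H^1(X\setminus Y)\too H^2(X,X\setminus Y)\too H^2(X).\]
By Poincar\'e--Lefschetz duality the last map is identified with
\begin{equation}\label{e:injective}
H_{d-2}(Y)\too H_{d-2}(X)=\textstyle\bigwedge^{d-2}\QQ^d.
\end{equation}
It suffices to check that~\eqref{e:injective} is injective.

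Call a non-empty set $I$ \emph{null} if $a_I\equiv0\bmod r$. The $p$-simplices of $Y$ are the sequences of $p$ pairwise disjoint null sets. The whole set $\{1,\ldots,d\}$ is null. No set with $1$ or $d-1$ elements is null, since each $a_s$ is coprime to $r$. In particular $\dim Y\le d/2$.

If $d\ge5$, then $\dim Y<d-2$ and the source of~\eqref{e:injective} is zero. If $d=3$, then $Y$ is a single loop, and its class in $H_1(X)$ is $\omega\neq0$.

Let $d=4$. Then $\dim Y\le2$, and the $2$-simplices of $Y$ are the pairs $(I,J)$ of complementary null sets with two elements. The boundary of $(I,J)$ is $(J)-(I\cup J)+(I)$. Looking at the coefficient of the edge $(I)$, we see that the $2$-cycles are spanned by the differences $(I,J)-(J,I)$. We may assume here that $1\in I$. Such a cycle is a $2$-torus with class $\pm e_I\wedge e_J=\pm e_I\wedge\omega$. The vectors $e_1+e_2$, $e_1+e_3$, $e_1+e_4$, $\omega$ are linearly independent, so these classes are linearly independent too.
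\end{proof}

\begin{lemma}\label{l:gradings}
Let $E$ be the Euler matrix of an admissible grading of $\EEE(r,a)$. There exists a linear map $\psi\colon\QQ^d\to\QQ^d$ such that
\[\det E=\sum_{m\in\Sigma(r,a)}x^{\psi(m)}\]
in the group ring of $\QQ^d$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of automorphisms of the algebra $\EEE(r,a)$ which preserve every piece. It is a linear algebraic group. An admissible grading is the same as a homomorphism of algebraic groups $T\to\Gamma$. Conjugating this homomorphism by an element of $\Gamma$ does not change the Euler matrix.

Choose a maximal torus $D\subset\Gamma$ containing the image of the standard homomorphism. The basis elements $\xi_{i,I}$ lying in one piece have pairwise distinct standard degrees. Therefore every $\xi_{i,I}$ is an eigenvector of $D$. All maximal tori of $\Gamma$ are conjugate, so we may assume that the given homomorphism also takes values in $D$.

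Now each $\xi_{i,I}$ is homogeneous, say of degree $-w(i,I)\in\ZZ^d$. By~\eqref{e:product} the function $w$ satisfies~\eqref{e:cocycle}. Applying Lemma~\ref{l:cocycle} to each coordinate we get
\[w(i,I)=\psi(e_I)+f(i-a_I)-f(i),\]
where $\psi\colon\QQ^d\to\QQ^d$ is linear and $f$ has values in $\QQ^d$. Thus $E$ is obtained from $E(r,a)$ by the substitution $x^m\mapsto x^{\psi(m)}$, followed by conjugation with the diagonal matrix with entries $x^{f(i)}$. We conclude by Lemma~\ref{l:standard det}.
\end{proof}

\section{Lattice points in a cube}\label{s:cube}

The last ingredient is that the finite set $\Sigma(r,a)$, considered up to linear transformations, determines the singularity.

\begin{lemma}\label{l:cube}
Let $(r,a)$ and $(r,a')$ be two types. Suppose that a linear map $\psi\colon\QQ^d\to\QQ^d$ sends $\Sigma(r,a)$ bijectively onto $\Sigma(r,a')$. Then $R(r,a)\cong R(r,a')$.
\end{lemma}

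\begin{proof}
For $(d,r)=(3,3)$ the only singularity is $\frac13(1,1,1)$, and for $(d,r)=(4,2)$ it is $\frac12(1,1,1,1)$. We exclude these two cases.

Choose a point of $\Sigma(r,a)$ uniformly at random. Since $d\ge3$, any two of its coordinates are independent and uniformly distributed on $\{0,\ldots,r-1\}$. So the mean is $\frac{r-1}2\omega$, and the covariance matrix is $\frac{r^2-1}{12}$ times the identity. The same holds for $\Sigma(r,a')$. It follows that $\psi(\omega)=\omega$ and that $\psi$ is orthogonal. Every row $b=(b_1,\ldots,b_d)$ of the matrix of $\psi$ therefore satisfies
\begin{equation}\label{e:row}
\sum_s b_s=1,\qquad\sum_s b_s^2=1,\qquad b\cdot m\ge0\quad\text{for all }m\in\Sigma(r,a).
\end{equation}

We claim that $b$ has no negative entry. Suppose it has one. After renumbering we may assume that $b_1<0$. For $s=2,\ldots,d$ put $y_s=-b_s/b_1$, and let $c_s\in\{1,\ldots,r-1\}$ be the solution of $c_sa_1+a_s\equiv0\bmod r$. The point $c_se_1+e_s$ belongs to $\Sigma(r,a)$, so $y_s\ge c_s$ by~\eqref{e:row}. Since $\sum_sa_s\equiv0$, we also have
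\begin{equation}\label{e:sum c}
c_2+\ldots+c_d\equiv1\bmod r.
\end{equation}

The two equations in~\eqref{e:row} give $\sum_{s<t}b_sb_t=0$. After division by $b_1^2$ this reads $\Phi(y)=0$, where
\[\Phi(y)=\sum_{2\le s<t\le d}y_sy_t-\sum_{s=2}^dy_s.\]
On $[1,\infty)^{d-1}$ all partial derivatives of $\Phi$ are at least $d-3\ge0$. Hence $\Phi(c)\le0$. We check that this is impossible.

If $d\ge5$, then $\Phi(c)\ge\Phi(1,\ldots,1)=\binom{d-1}2-(d-1)>0$.

If $d=4$, then $\Phi(1,1,1)=0$ and $\Phi$ is strictly increasing in each variable. So $c=(1,1,1)$, and~\eqref{e:sum c} gives $r=2$, which was excluded.

If $d=3$, then $(c_2-1)(c_3-1)\le1$. By~\eqref{e:sum c} neither $c_2$ nor $c_3$ equals $1$. So $c=(2,2)$, and~\eqref{e:sum c} gives $r=3$, which was also excluded.

This proves the claim. A vector with non-negative entries which satisfies the two equations in~\eqref{e:row} is a standard basis vector. Thus $\psi$ is a permutation of the coordinates. It maps $M(r,a)=\Sigma(r,a)+r\ZZ^d$ onto $M(r,a')$, and so it induces an isomorphism of the rings.
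\end{proof}

\section{Main theorem}\label{s:main}

We can now compare two singularities. First we reduce to the case where both of them are cyclic quotients of the same dimension.

\begin{definition}
A \emph{toric singularity} is the complete local ring, at the torus fixed point, of the normal affine toric variety of a strongly convex cone of full dimension.
\end{definition}

The comparison of dimensions in the next lemma is a special case of the result of Kalck~\cite{Kalck:MF}.

\begin{lemma}\label{l:reduction}
Let $R=R(r,a)$ have dimension $d\ge3$, and let $R'$ be a toric singularity such that $\Dsg(R)$ and $\Dsg(R')$ are triangle equivalent. Then $R'\cong R(r',a')$ for a type $(r',a')$ with the same $d$.
\end{lemma}

\begin{proof}
The category $\Dsg(R')$ is non-zero and has finite dimensional morphism spaces. A local ring whose residue field has a finite dimensional stable Ext group is Gorenstein~\cite[Theorem~6.4]{AvramovVeliche}. So $R'$ is Gorenstein. If $R'$ were singular at a non-maximal prime $\mathfrak p$, then the endomorphism ring of $R'/\mathfrak p$ in $\Dsg(R')$ would have a non-zero localization at $\mathfrak p$, and it would be infinite dimensional. So the singularity of $R'$ is isolated.

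Let $d'=\dim R'$. Both $[d-1]$ and $[d'-1]$ are Serre functors of $\Dsg(R)$. If $d\neq d'$, then the residue field of $R$ is periodic in $\Dsg(R)$. Its Betti numbers are then bounded, which forces $R$ to be a hypersurface~\cite{Avramov}. But the punctured spectrum of a complete hypersurface of dimension at least $3$ has no non-trivial connected finite \'etale cover~\cite[Expos\'e~X]{SGA2}, whereas that of $R$ has one with group $G(r,a)$. Hence $d'=d$.

The first Chern class maps the Grothendieck group of $\Dsg(R')$ onto $\Cl(R')$. So $\Cl(R')$ is finite by Lemma~\ref{l:fitting}. The class group of the affine toric variety embeds in $\Cl(R')$, and therefore the cone is simplicial. Thus $R'$ is the quotient by a finite diagonal group without pseudo-reflections. As the singularity is isolated, this group acts freely outside the origin. So it is cyclic, with all weights coprime to its order. As $R'$ is Gorenstein, the group lies in $\SL(d,\CC)$.
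\end{proof}

\begin{theorem}[Main Theorem]\label{t:main}
Let $R$ be the complete local ring of an isolated Gorenstein cyclic quotient singularity of dimension $d\ge3$, and let $R'$ be any toric singularity. The dg categories $\Dsg(R)$ and $\Dsg(R')$ are equivalent if and only if $R\cong R'$.
\end{theorem}

\begin{proof}
Only one implication needs a proof. Let $R=R(r,a)$, and let $F$ be a dg equivalence from $\Dsg(R)$ to $\Dsg(R')$. By Lemma~\ref{l:reduction} we may assume that $R'=R(r',a')$, with the same $d$.

By Lemma~\ref{l:transport}, the McKay module of $R$ is sent by $F$ to a cluster tilting $R'$-module $N'$ with $r-1$ summands. Moreover, there is an isomorphism
\[\EEE(r,a)\cong\EEE(N')\]
which matches the pieces. Choose gradings of the summands of $N'$ as in Lemma~\ref{l:gradable}, applied to $R'$. They give an admissible grading of $\EEE(N')$, and hence of $\EEE(r,a)$. Let $E$ be its Euler matrix. We compute $\det E$ in two ways.

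On the side of $R$, Lemma~\ref{l:gradings} gives a linear map $\psi$ with
\[\det E=\sum_{m\in\Sigma(r,a)}x^{\psi(m)}.\]
On the side of $R'$, Lemma~\ref{l:fitting} gives $\det E=\pm x^\mu\,\Pi(r',a')$. Comparing the sums of the coefficients, we find that the sign is positive and $r^{d-1}=(r')^{d-1}$. So $r=r'$, and Corollary~\ref{c:det} applies to $N'$. We obtain
\[\sum_{m\in\Sigma(r,a)}x^{\psi(m)}=\sum_{m\in\Sigma(r,a')}x^m.\]
Therefore $\psi$ maps $\Sigma(r,a)$ bijectively onto $\Sigma(r,a')$, and $R\cong R'$ by Lemma~\ref{l:cube}.
\end{proof}

\begin{corollary}
Let $d$ be an odd prime. Two isolated Gorenstein quotient singularities of dimension $d$, by arbitrary finite groups, have equivalent dg singularity categories if and only if their complete local rings are isomorphic.
\end{corollary}

\begin{proof}
Kurano and Nishi~\cite{KuranoNishi} proved that every such singularity is a cyclic quotient.
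\end{proof}

\begin{remark}
The dg enhancement is used only in Lemma~\ref{l:transport}. We do not know whether Theorem~\ref{t:main} holds for triangle equivalences. The Gorenstein hypothesis is used throughout. In particular the proof says nothing about equivalences between the terminal singularities $\frac1r(1,a,r-a)$, whose singularity categories have infinite dimensional morphism spaces.
\end{remark}

\begin{example}\label{e:six}
Let $r=7$ and
\[a=(1,1,5,1,1,5),\qquad a'=(1,1,5,6,6,2).\]
The singularities are not isomorphic, because one weight occurs four times in $a$ and no weight occurs more than twice in $a'$. On the other hand, replacing $m_s$ by $6-m_s$ for $s=4,5,6$ maps $\Sigma(7,a)$ onto $\Sigma(7,a')$. So the two polynomials $\Pi$ differ only by an automorphism of $T$ and a monomial factor, and Lemma~\ref{l:fitting} alone would not tell the singularities apart. The duality of Lemma~\ref{l:duality} removes the monomial factor, and by Theorem~\ref{t:main} their dg singularity categories are not equivalent.
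\end{example}

In the proof of Theorem~\ref{t:main} the second ring had to be toric because we needed a torus acting on it. We expect that the existence of this torus already follows from the equivalence.

\begin{conjecture}
Theorem~\ref{t:main} remains true when $R'$ is any complete local Noetherian $\CC$-algebra with residue field $\CC$.
\end{conjecture}

\end{document}
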